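\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Sharp Bounds on the Covering Density of Nearly Spherical Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least density of a covering of $\R^n$ by nearly spherical convex bodies is determined up to an absolute constant. If each body lies between two concentric balls of radii $1/(1+\eps)$ and $1$, the density is shown to be at least $c/(\eps+\frac{\ln n}{n})$. The bodies need not be translates of one another, congruent, or symmetric. Conversely, for large $n$ and $1700\frac{\ln n}{n}\le\eps\le1$, one such body is shown to have a lattice covering of density at most $18/\eps$.

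The lower bound combines an averaging inequality for centroids of centers with the optimality conditions at the maximum of a potential function. The upper bound is obtained by enlarging the Voronoi cell of a random lattice.

Together the bounds show that the theorem of Coxeter, Few and Rogers on coverings by balls is stable under perturbations whose size does not depend on the dimension, and they identify the rate of this stability.
\end{abstract}

\section{Introduction}
A \textit{covering} of $\R^n$ is a family of convex bodies whose union is the whole space. Its \textit{density} is the average number of bodies that contain a point. For a convex body $K$, the least density of a covering by translates of $K$ is denoted $\theta(K)$. If the translation vectors must form a lattice, it is denoted $\theta_L(K)$. Comparing volumes gives $\theta(K)\ge1$. This is exactly the value of the fractional relaxation of the problem, since Lebesgue measure on the translates covers all points equally. Any better lower bound must therefore show that this relaxation is not tight.

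The benchmark for such bounds is the theorem of Coxeter, Few and Rogers \cite{CFR}. It states that the Euclidean unit ball $B$ has $\theta(B)\ge(e^{-3/2}+o(1))n$. This paper concerns the extent to which other bodies inherit the inefficiency of the ball.

To see the difficulty, suppose that $(1+\eps)^{-1}B\subseteq K\subseteq B$. Replacing each translate of $K$ by a unit ball gives
\begin{equation}\label{eq:trivial}
\theta(K)\ge(1+\eps)^{-n}\,\theta(B).
\end{equation}
The bound that follows from \eqref{eq:trivial} and \cite{CFR} drops below $1$ once $\eps$ exceeds about $\frac{\ln n}{n}$. The reason is that a change of one percent in the radius changes the volume by an exponential factor. In particular, these results do not tell us whether a sequence of bodies $K_n\subset\R^n$ whose Banach--Mazur distance to the ball tends to $1$ must have $\theta(K_n)\to\infty$. Nor do they tell us whether a body within one percent of the ball can have a covering density bounded independently of $n$.

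We show that the answer to both questions is yes. For $\eps\ge1700\frac{\ln n}{n}$, the least covering density of a body within distance $1+\eps$ of the ball has order exactly $1/\eps$. The order is the same for lattice coverings, translative coverings, coverings by congruent copies, and coverings by bodies that are all different. For smaller $\eps$ our lower bound is of order $n/\ln n$, and we do not determine the exact order. That range contains the ball itself, for which the order is unknown.

The bounds are obtained as follows. Each body assigns a weight to every point of space, and the average total weight is at most a constant times the density. Starting from a typical point, we move to a nearby point that trades low total weight against lying as far outside the bodies as possible. At this point a convex combination of outer normals nearly vanishes. Since the bodies are nearly spherical, the point is then close to a weighted centroid of their centers. A separate averaging argument shows that near a typical point this requires many bodies to be in contact, and these contacts force the density to be large. For the upper bound we take the convex hull of a Voronoi cell and a ball, and show that a typical point lies in only $O(1/\eps)$ of its lattice translates.

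\subsection{Related work}
Surveys of covering in high dimensions are given by Nasz\'odi \cite{Nas} and G.~Fejes T\'oth \cite{FT}. Rogers \cite{Rog57} proved $\theta(K)\le n\ln n+n\ln\ln n+5n$ for every convex body, and Dumer \cite{Dum} halved the leading constant for the ball. Ordentlich, Regev and Weiss \cite{ORW} proved $\theta_L(K)=O(n^2)$ by a measure estimate that we use below. The largest possible lattice covering density was studied further by Li and Liu \cite{LL}, and an upper bound of order $n\ln n$ is given in \cite{OA1}.

Lower bounds for bodies other than the ball are scarce. Schmidt showed that smooth convex bodies have covering density greater than $1$ (see \cite{FT}). Recently, symmetric bodies with $\theta(K)\ge cn\ln n$ were constructed in \cite{OA2}, and a lower bound for the simplex was obtained in \cite{Simplex}. These two results concern particular bodies, whereas ours holds throughout a neighborhood of the ball. Kallus \cite{Kal} studied the lattice covering density near the ball in a fixed dimension. We have not seen the dimension-free stability question posed in print in this quantitative form. To our knowledge, \eqref{eq:trivial} was the only lower bound available for it.

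Three ideas in the proofs have precedents elsewhere. Lemma \ref{lem:centroid} is a many-point geometric analogue of Ozarow's converse for multiple descriptions \cite{Oza}, by which two individually optimal quantizers cannot have negatively correlated errors. We prove the lemma directly. Approximating a convex combination by sampling is Maurey's empirical method \cite{Pis}. Averages of squared distances to several points, which we use in Section \ref{sec:upper}, also underlie the distance to a measure of Chazal, Cohen-Steiner and M\'erigot \cite{CCM}.

\subsection{Organization}
Section \ref{sec:pre} fixes notation, derives two elementary lemmas and recalls the facts on random lattices that we need. Section \ref{sec:lower} contains the lower bound. The matching construction is in Section \ref{sec:upper}. Section \ref{sec:disc} discusses the role of convexity and what remains open.

\section{Preliminaries}\label{sec:pre}
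Throughout, $n\ge2$ and $0\le\eps\le1$. The Euclidean norm is denoted $|\cdot|$, and $t_+=\max(t,0)$. We write
\[
\delta\triangleq\eps+\frac{\ln n}{n}.
\]
\begin{definition}
A convex body $C\subset\R^n$ is \textit{$\eps$-round} with center $a$ if $a+(1+\eps)^{-1}B\subseteq C\subseteq a+B$.
\end{definition}
Coverings by $\eps$-round bodies are written $(C_a)_{a\in P}$, where $a$ is the center of $C_a$. Centers may be repeated, and sums over $P$ run over the members of the covering.
\begin{definition}
The \textit{density} of $(C_a)_{a\in P}$ is
\[
\liminf_{R\to\infty}\ \frac{1}{(2R)^n}\sum_{a:\ C_a\cap[-R,R]^n\ne\emptyset}\vol C_a .
\]
\end{definition}
If we repeat the bodies that meet $[-R,R]^n$ with period $2R$, we obtain a periodic covering whose density is the quotient above. Hence it suffices to prove lower bounds for periodic coverings. For such a covering, the \textit{mean} of a periodic function is its average over a period, and a \textit{uniform point} is a uniformly distributed point of the quotient torus.

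Let $q_a(x)$ be the square of the gauge of $C_a-a$ at $x-a$. The function $q_a$ is convex, $C_a=\{q_a\le1\}$, and
\begin{equation}\label{eq:sandwich}
|x-a|^2\le q_a(x)\le(1+3\eps)|x-a|^2 .
\end{equation}
The first lemma says that the normals of an $\eps$-round body are nearly radial.

\begin{lemma}\label{lem:normal}
For every $x$ there is a vector $g_a$ such that
\begin{align}
q_a(x+h)&\ge q_a(x)+2\ip{g_a}{h}\quad\forall h\in\R^n,\label{eq:sub}\\
|g_a-(x-a)|^2&\le3\eps\,q_a(x).\label{eq:radial}
\end{align}
\end{lemma}
\begin{proof}
Let $2g$ be a subgradient of $q_a$ at $x$, so that \eqref{eq:sub} holds. Put $y=x-a$ and $q=q_a(x)$. Taking $h=ty$ with small $t$ of either sign gives $\ip{g}{y}=q$. Taking $y+h=g/(1+3\eps)$ and using \eqref{eq:sandwich} gives $|g|^2\le(1+3\eps)q$. Therefore $|g-y|^2=|g|^2-2q+|y|^2\le3\eps q$.
\end{proof}

We measure position relative to $C_a$ by $u_a(x)=\frac n2(q_a(x)-1)$, and we assign weights through
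\[
\varphi(u)=\frac{1}{e^{u/2}+e^{2u}} .
\]
This function is decreasing and satisfies
\begin{equation}\label{eq:phi}
\begin{gathered}
\tfrac12\varphi\le-\varphi'\le2\varphi,\qquad \varphi(u)\le e^{-2u},\\
\varphi(u)\ge\tfrac12e^{-u/2}\quad\text{for }u\le0 .
\end{gathered}
\end{equation}
Define
\[
\Psi(x)=\sum_{a\in P}\varphi(u_a(x)),\qquad
Z(x)=\sum_{a\in P}e^{-\frac n2(|x-a|^2-1)} .
\]

\begin{lemma}\label{lem:means}
For a periodic covering of density $\theta$ by $\eps$-round bodies and $n\ge4$, the mean of $\Psi$ is at most $3\theta$ and the mean of $Z$ is at most $n\theta e^{\eps n}$.
\end{lemma}
\begin{proof}
The set $\{u_a\le t\}$ has volume $(1+2t/n)_+^{n/2}\vol C_a\le e^t\vol C_a$. Hence
\[
\frac{\int\varphi(u_a(x))\,dx}{\vol C_a}\le\int_\R-\varphi'(t)e^t\,dt=\int_\R\frac{dt}{e^{-t/2}+e^t}\le3 .
\]
Summing over a period gives the first claim. By Stirling's formula, each term of $Z$ has integral $(2\pi e/n)^{n/2}\le n\vol B\le ne^{\eps n}\vol C_a$. This gives the second claim.
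\end{proof}

We write $H$ for Shannon entropy in nats. By Jensen's inequality, a discrete random variable $A$ and a function $f$ with $\E|f(A)|<\infty$ satisfy
\begin{equation}\label{eq:gibbs}
H(A)\le\E f(A)+\ln\sum\nolimits_{z}e^{-f(z)} .
\end{equation}

\subsection{Background on random lattices}
Let $\Lambda$ be distributed according to the Haar--Siegel measure on lattices of covolume $\Delta$ in $\R^n$. We use two known results.

The first is the mean value formula of Siegel and Rogers \cite{Sie,Rog55}. For $1\le j\le n-1$ and measurable $f\ge0$, the expected sum of $f$ over linearly independent $j$-tuples in $\Lambda$ equals $\Delta^{-j}\int f$. Let $x$ be uniform in $\R^n/\Lambda$. Integrating over the first point and applying the formula to the differences gives, for $1\le j\le n$,
\begin{equation}\label{eq:siegel}
\E\sum f(y_1,\dots,y_j)=\Delta^{-j}\int f,
\end{equation}
where the sum is over affinely independent $j$-tuples in $x+\Lambda$.

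The second is \cite[Theorem 1.2]{ORW}. There are absolute constants $c_1,\dots,c_4>0$ such that, if $M=\vol B/\Delta$ lies in $[c_3n^2,c_4n^3]$, then
\begin{equation}\label{eq:orw}
\Pr(\Lambda+B\ne\R^n)<c_1e^{-c_2M/n^2}.
\end{equation}

\section{Lower bounds for coverings by nearly spherical bodies}\label{sec:lower}
In the first two subsections we fix a periodic covering of density $\theta$ by $\eps$-round bodies and assume
\begin{equation}\label{eq:standing}
\delta\le1/200,\qquad\theta\le n .
\end{equation}
The first condition implies $n\ge1000$.

\subsection{Centroids near a typical point}
The centroid of $N$ orthogonal unit vectors has squared length $1/N$. The following lemma says that, as seen from a typical point, $N$ centers at distance about $1$ cannot be balanced much better than this.

\begin{lemma}\label{lem:centroid}
There is a point $x_0$ with $\Psi(x_0)\le6\theta$ and the following property. Let $1\le N\le n$ and $2\le j\le n$ be integers, and put $\tau=1/j$ and $\mu=N\tau/(1-\tau)$. Let $A=(A_1,\dots,A_N)$ be any random element of $P^N$ with finite second moments, and let $\bar A$ be its centroid. Then
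\begin{align}
\frac2nH(A)\le{}&\sum_{i=1}^N\big(\E|x_0-A_i|^2-1\big)\nonumber\\
&+\mu\,\E|x_0-\bar A|^2-\tau+16N\delta.\label{eq:centroid}
\end{align}
\end{lemma}
\begin{proof}
Fix $N$ and $j$. For $\mathbf a\in P^N$ with centroid $\bar a$, let
\[
f_x(\mathbf a)=\frac n2\Big(\sum_i\big(|x-a_i|^2-1\big)+\mu|x-\bar a|^2\Big),
\]
and let $T(x)=\sum_{\mathbf a}e^{-f_x(\mathbf a)}$. Generate a uniform point as $x=y+\xi$, where $y$ is uniform and $\xi$ is an independent centered Gaussian vector with covariance $\frac{\tau}{Nn}I$. We have
\[
\sum_i|x-a_i|^2=\sum_i|a_i-\bar a|^2+N|x-\bar a|^2
\]
and $N+\mu=N/(1-\tau)$. A Gaussian integral gives
\[
\E_\xi\,e^{-\frac n2(N+\mu)|y+\xi-\bar a|^2}=(1-\tau)^{n/2}e^{-\frac n2N|y-\bar a|^2}.
\]
Summing over $\mathbf a$, we obtain
\[
\E_\xi\,T(y+\xi)=(1-\tau)^{n/2}Z(y)^N .
\]

By Lemma \ref{lem:means} and \eqref{eq:standing}, the mean of $Z$ is at most $n^2e^{\eps n}$. Apply Markov's inequality first to $Z(y)$ and then, conditionally on $y$, to $T(y+\xi)$. With probability at least $1-2n^{-3}$,
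\[
T(x)\le n^3(1-\tau)^{n/2}\big(n^5e^{\eps n}\big)^N ,
\]
and in that case
\begin{equation}\label{eq:T}
\tfrac2n\ln T(x)\le-\tau+16N\delta .
\end{equation}

There are at most $n^2$ pairs $(N,j)$, and $\Psi(x)>6\theta$ has probability at most $\frac12$. Since $\frac2n+\frac12<1$, some point $x_0$ satisfies $\Psi(x_0)\le6\theta$ and satisfies \eqref{eq:T} for all pairs. Now \eqref{eq:centroid} is \eqref{eq:gibbs} with $f=f_{x_0}$.
\end{proof}

\subsection{An extremal point}
We next use the covering property to find a point near $x_0$ at which the centers are balanced.

\begin{lemma}\label{lem:extremal}
There exist a point $x$, a number $\alpha\in(0,\frac14]$, a set $\Gamma\subseteq P$ of $k\ge1$ members whose bodies contain $x$, and probability distributions $\lambda$ on $\Gamma$ and $p$ on $P$, with the following properties. Put
\[
\pi=\alpha\lambda+(1-\alpha)p,\qquad\sigma=\sum_ap_a\,(q_a(x)-1)_+ .
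\]
Then $\sigma<\infty$, and
\begin{enumerate}
\item[(a)] $|x-x_0|\le2\sqrt\delta$,
\item[(b)] $k\le75000\,\theta\alpha^3$,
\item[(c)] $H(p)\ge n\sigma-3$,
\item[(d)] $\big|\sum_a\pi_a(x-a)\big|\le2\sqrt\delta+\sqrt{3\delta(1+\sigma)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m(y)=\min_au_a(y)$. Since the bodies cover space, $m\le0$ and $\Psi\ge\varphi(0)=\frac12$ everywhere. Hence the continuous function
\[
F(y)=e^{m(y)/6}-\ln\Psi(y)-n\sqrt\delta\,|y-x_0|
\]
attains its maximum at some point $x$. From now on $m$, $\Psi$, $u_a$ and $q_a$ denote values at $x$. The inequality $F(x)\ge F(x_0)\ge-\ln(6\theta)$ gives
\[
\ln\Psi+n\sqrt\delta\,|x-x_0|\le1+\ln(6\theta).
\]
It follows that $\Psi\le17\theta$. It also follows that $n\sqrt\delta\,|x-x_0|\le1+\ln(12\theta)\le2\ln n$, which proves (a).

Let $\Gamma=\{a:u_a=m\}$ and $k=|\Gamma|$. Define
\begin{gather*}
\omega_1=\frac{e^{m/6}}6,\qquad\omega_2=\frac1\Psi\sum_a-\varphi'(u_a),\\
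p_a=\frac{-\varphi'(u_a)}{\omega_2\Psi},\qquad\alpha=\frac{\omega_1}{\omega_1+\omega_2}.
\end{gather*}
By \eqref{eq:phi} we have $\frac12\le\omega_2\le2$, so $e^{m/6}/13\le\alpha\le\frac14$. Moreover
\[
k\le\frac{\Psi}{\varphi(m)}\le34\,\theta e^{m/2}\le34\cdot13^3\,\theta\alpha^3,
\]
which proves (b).

By \eqref{eq:phi} again, $p_a\le4\varphi(u_a)/\Psi\le8e^{-2u_a}$. Thus $p$ has Gaussian tails, and $\sigma<\infty$. Together with $p_a\le1$, the same estimate gives $-\ln p_a\ge2(u_a)_+-3$. Averaging with respect to $p$ proves (c).

For (d), take the vectors $g_a$ of Lemma \ref{lem:normal} at $x$, and let $h$ be a unit vector. By \eqref{eq:sub}, $u_a(x+sh)\ge u_a+sn\ip{g_a}{h}$. Since $\varphi$ is decreasing, as $s\downarrow0$ we have
\begin{align*}
m(x+sh)&\ge m+sn\min_{a\in\Gamma}\ip{g_a}{h}+o(s),\\
\ln\Psi(x+sh)&\le\ln\Psi-sn\,\omega_2\sum_ap_a\ip{g_a}{h}+o(s).
\end{align*}
Here we used that the centers form a periodic set, that $|g_a|=O(|x-a|)$, and that $\varphi(u_a)$ decays like a Gaussian in $|x-a|$. These facts justify termwise differentiation. Since $x$ maximizes $F$,
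\[
\omega_1\min_{a\in\Gamma}\ip{g_a}{h}+\omega_2\sum_ap_a\ip{g_a}{h}\le\sqrt\delta
\]
for every unit vector $h$.

As $\lambda$ ranges over the distributions on $\Gamma$, the vectors $\omega_1\sum\lambda_ag_a+\omega_2\sum p_ag_a$ form a compact convex set. Its shortest element has length at most $\sqrt\delta$, since otherwise the direction of that element would violate the last inequality. Fix a $\lambda$ that gives this element. Dividing by $\omega_1+\omega_2\ge\frac12$ yields $|\sum\pi_ag_a|\le2\sqrt\delta$.

Finally, $\sum\pi_aq_a\le1+\sigma$. By \eqref{eq:radial} and the Cauchy--Schwarz inequality,
\[
\sum_a\pi_a|g_a-(x-a)|\le\sqrt{3\eps(1+\sigma)} .
\]
This proves (d).
\end{proof}

\subsection{The lower bound}
We compare the two lemmas by sampling a tuple from $\pi$. The part of $\pi$ carried by the small set $\Gamma$ can be represented almost without randomness. This makes the centroid of the sample better balanced than Lemma \ref{lem:centroid} permits, unless $\Gamma$ is large.

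\begin{theorem}\label{thm:lower}
Let $n\ge2$ and $0\le\eps\le1$. Every covering of $\R^n$ by $\eps$-round convex bodies has density at least
\[
\frac{10^{-9}}{\eps+(\ln n)/n}.
\]
\end{theorem}
\begin{proof}
We may assume that the covering is periodic. Suppose that its density satisfies $\theta<10^{-9}/\delta$. Since $\theta\ge1$, this implies \eqref{eq:standing}, and also $\theta\le10^{-9}n$. Take $x_0$ from Lemma \ref{lem:centroid} and $x,\alpha,\Gamma,k,\lambda,p,\pi,\sigma$ from Lemma \ref{lem:extremal}. Set
\[
N=\lceil2k/\alpha\rceil,\qquad j=\lceil4/\alpha\rceil,\qquad\tau=1/j .
\]
By (b), $N\le3k/\alpha\le15000\,\theta$, and $j\le2N$. So $N$ and $j$ are admissible in Lemma \ref{lem:centroid}. Also $\alpha/5\le\tau\le\alpha/4$ and $\mu\le N$.

Construct $A\in P^N$ as follows. For each $a\in\Gamma$, fill $n_a=\lfloor N\alpha\lambda_a\rfloor$ positions with $a$, and put $n_a=0$ for $a\notin\Gamma$. The number of positions filled is at most $N\alpha$ and at least $N\alpha-k\ge N\alpha/2$. Fill the remaining $N_1\le(1-\alpha/2)N$ positions independently from the distribution
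\[
\nu_a=(N\pi_a-n_a)/N_1 .
\]
The average of the $N$ marginal distributions of $A$ is then $\pi$. The measure $N_1\nu$ is the sum of $N(1-\alpha)p$ and a nonnegative measure on $\Gamma$. We now estimate the terms of \eqref{eq:centroid}.

By concavity of entropy, $H(A)=N_1H(\nu)\ge N(1-\alpha)H(p)$. Using (c) and $1/n\le\delta$, we get
\begin{equation}\label{eq:e1}
\tfrac2nH(A)\ge2N(1-\alpha)\sigma-6N\delta .
\end{equation}

Put $v=\sum\pi_a(x-a)$ and $w=x_0-x$. By (a) and (d),
\[
(|v|+|w|)^2\le38\,\delta(1+\sigma).
\]
We have $|x-a|^2\le q_a(x)$ for all $a$, and $q_a(x)\le1$ on $\Gamma$. Hence $\sum\pi_a|x-a|^2\le1+(1-\alpha)\sigma$. Expanding $|x_0-a|^2=|x-a+w|^2$ gives
\begin{equation}\label{eq:e2}
\sum_i\big(\E|x_0-A_i|^2-1\big)\le N(1-\alpha)\sigma+38N\delta(1+\sigma).
\end{equation}

Only the $N_1$ random positions contribute to the variance of $\bar A$. This variance is therefore at most
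\[
\frac{N_1}{N^2}\sum_a\nu_a|x-a|^2\le\frac{N_1+N\sigma}{N^2}\le\frac{1-\alpha/2+\sigma}{N}.
\]
Since $x_0-\E\bar A=v+w$, it follows that
\begin{equation}\label{eq:e3}
\mu\,\E|x_0-\bar A|^2\le38N\delta(1+\sigma)+\frac{\tau(1-\alpha/2+\sigma)}{1-\tau}.
\end{equation}

Substituting \eqref{eq:e1}--\eqref{eq:e3} into \eqref{eq:centroid} and rearranging, we obtain
\[
\sigma\Big(N(1-\alpha-76\delta)-\frac{\tau}{1-\tau}\Big)+\frac{\tau(\alpha/2-\tau)}{1-\tau}\le98N\delta .
\]
The coefficient of $\sigma$ is positive, because $\alpha\le\frac14$, $\delta\le\frac1{200}$ and $\tau\le\frac1{16}$. The second term is at least $\alpha^2/20$. Thus
\[
\alpha^2\le2000N\delta\le6000\,k\delta/\alpha .
\]
By (b), this gives $\alpha^3\le4.5\cdot10^8\,\theta\delta\,\alpha^3$, which contradicts $\theta\delta<10^{-9}$.
\end{proof}

Translative covering density is invariant under linear maps, and congruent copies of an $\eps$-round body are $\eps$-round. We therefore have the following.

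\begin{corollary}\label{cor:bm}
If an origin-symmetric convex body $K\subset\R^n$ is within Banach--Mazur distance $1+\eps$ of the ball, then $\theta(K)\ge10^{-9}/\delta$. In particular, $\theta(K_n)\to\infty$ whenever the distance of $K_n\subset\R^n$ from the ball tends to $1$. If $K$ is $\eps$-round, the same bound holds for coverings by congruent copies of $K$.
\end{corollary}

\section{Lattice coverings that attain the bound}\label{sec:upper}
We now show that Theorem \ref{thm:lower} has the right order, even for lattice translates of one symmetric body.

\begin{theorem}\label{thm:upper}
There is an absolute constant $n_0$ such that the following holds for $n\ge n_0$ and $1700\frac{\ln n}{n}\le\eps\le1$. There is an origin-symmetric convex body $K$ with $(1+\eps)^{-1}B\subseteq K\subseteq B$ and $\theta_L(K)\le18/\eps$.
\end{theorem}
\begin{proof}
Put
\[
k=\lceil6/\eps\rceil,\qquad\gamma=\frac{30\ln n}{n},\qquad\rho^2=1-\frac4k-2\gamma .
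\]
Then $k\le7/\eps$, $k\le n$ and $k\gamma\le\frac18$. Also $\rho^2\ge1-\frac34\eps\ge(1+\eps)^{-2}$.

Let $M=n^{5/2}$, and let $\Lambda$ be a random lattice of covolume $\Delta=\vol B/M$. For $x\in\R^n$ let $Y(x)=(x+\Lambda)\cap B$. Call $x$ \textit{bad} if one of the following holds:
\begin{enumerate}
\item some $y\in Y(x)$ has $|y|^2<1-\gamma$;
\item two distinct $y,y'\in Y(x)$ have $\ip{y}{y'}^2>\gamma$;
\item some $k$ affinely independent points of $Y(x)$ have a centroid of squared length greater than $4/k+\gamma$.
\end{enumerate}

We first bound the probability that a uniform $x$ is bad. A uniform point $U$ of $B$ satisfies $\E e^{\ip{\xi}{U}}\le e^{|\xi|^2/(2n)}$ for all $\xi$, as one sees by comparing even moments with those of a Gaussian. For independent copies $U,U'$, Chernoff's bound gives $\Pr(\ip{U}{U'}^2>\gamma)\le2e^{-n\gamma/2}$. The centroid $S$ of $k$ independent copies satisfies $\E e^{\ip{\xi}{S}}\le e^{|\xi|^2/(2nk)}$. Averaging over a centered Gaussian $\xi$ of covariance $\frac{nk}2I$ gives $\E e^{nk|S|^2/4}\le2^{n/2}$. By \eqref{eq:siegel}, the three events therefore have probabilities at most
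\[
Me^{-n\gamma/2},\qquad2M^2e^{-n\gamma/2},\qquad M^k2^{n/2}e^{-n-nk\gamma/4},
\]
respectively. The sum of these is at most $2n^{-5}$.

Also by \eqref{eq:siegel}, $\E|Y(x)|^2=M+M^2\le2n^5$. The Cauchy--Schwarz inequality now gives $\E[\,|Y(x)|\,\mathbf 1_{x\text{ bad}}]\le2$. By Markov's inequality and \eqref{eq:orw}, for large $n$ we can fix a lattice $\Lambda$ such that
\begin{equation}\label{eq:goodlattice}
\Lambda+B=\R^n,\qquad\E_x\big[\,|Y(x)|\,\mathbf 1_{x\text{ bad}}\big]\le4 .
\end{equation}

Let $V$ be the Voronoi cell of $\Lambda$ at the origin, and define
\[
K=\operatorname{conv}(V\cup\rho B).
\]
By \eqref{eq:goodlattice} we have $V\subseteq B$. So $K$ is symmetric, $\rho B\subseteq K\subseteq B$, and $\Lambda+K=\R^n$.

We claim that a point $x$ that is not bad lies in the interiors of at most $2k$ lattice translates of $K$. Suppose that it lies in the interiors of $2k+1$ of them. After a lattice translation, we may assume that the farthest of their centers from $x$ is the origin. For the other $2k$ centers $a$, the vectors $x-a$ belong to $Y(x)$. Their Gram matrix $G$ satisfies
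\[
\operatorname{tr}G\ge2k(1-\gamma),\qquad\operatorname{tr}G^2\le2k+4k^2\gamma\le\tfrac52k .
\]
Hence $\operatorname{rank}G\ge(\operatorname{tr}G)^2/\operatorname{tr}G^2\ge k$. Choose centers $a_1,\dots,a_k$ among them for which the vectors $x-a_i$ are linearly independent, and let $\bar a$ be their centroid. Consider the affine function
\[
\ell(z)=|z|^2-\frac1k\sum_{i=1}^k|z-a_i|^2 .
\]
By the definition of the Voronoi cell, $\ell\le0$ on $V$. For every $z$,
\begin{align*}
\frac1k\sum_i|z-a_i|^2&\ge\frac1k\sum_i|\bar a-a_i|^2\\
&=\frac1k\sum_i|x-a_i|^2-|x-\bar a|^2\ \ge\ \rho^2,
\end{align*}
where the last step uses that $x$ is not bad. Thus $\ell\le0$ on $\rho B$, and hence on $K$. As $\ell(0)<0$, the function $\ell$ is negative on the interior of $K$. But $\ell(x)\ge0$, because the origin is the farthest center. This contradiction proves the claim.

Any point $x$ lies in at most $|Y(x)|$ translates of $K$. Averaging over $x$ and using \eqref{eq:goodlattice}, we conclude that
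\[
\frac{\vol K}{\Delta}\le2k+4\le\frac{18}{\eps}. \qedhere
\]
\end{proof}

Combining the two theorems gives the order of the optimal density.

\begin{corollary}
Let $n\ge n_0$ and $1700\frac{\ln n}{n}\le\eps\le1$. The infimum of the densities of coverings of $\R^n$ by $\eps$-round convex bodies lies between $\frac12\cdot10^{-9}/\eps$ and $18/\eps$. The same is true if the covering must consist of congruent copies, of translates, or of lattice translates of a single body.
\end{corollary}

\section{Discussion}\label{sec:disc}
The factor $1/\eps$ is caused by convexity and not by roundness alone. For the lattice in the proof of Theorem \ref{thm:upper}, consider the star-shaped set $V\cup(1+\eps)^{-1}B$. It lies between the same two balls as $K$. Its lattice translates cover space with density at most $1+M(1+\eps)^{-n}$, which tends to $1$ in the range of that theorem. Passing to the convex hull raises the density to order $1/\eps$, and Theorem \ref{thm:lower} shows that no convex choice does better.

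Corollary \ref{cor:bm} can also be combined with Dvoretzky's theorem on nearly spherical sections. It follows that for every $t$, each origin-symmetric convex body of sufficiently large dimension has a central section whose translative covering density, within its own subspace, exceeds $t$. This applies even to bodies that tile space.

Two questions remain. First, we have made no attempt to optimize constants. It would be interesting to know whether $\eps$ times the optimal density has a limit when $n\to\infty$ and then $\eps\to0$. Second, for $\eps$ below a constant multiple of $\frac{\ln n}{n}$, Theorem \ref{thm:lower} and Rogers' bound only place the optimal density between constant multiples of $n/\ln n$ and $n\ln n$. For the ball itself, the bound of \cite{CFR} is stronger than ours by a factor of order $\ln n$, and the gap between $n$ and $n\ln n$ is a long-standing problem.

In summary, we proved a lower bound of order $1/(\eps+\frac{\ln n}{n})$ for all coverings by $\eps$-round convex bodies. We also constructed lattice coverings that attain this order whenever $\eps\ge1700\frac{\ln n}{n}$. This determines, up to a constant factor, how quickly the inefficiency of the ball decays with the distance from it.

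\end{document}
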